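# Reproducible mesoscopic superpositions of hot Bose-Einstein condensates in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instabilities of a driven double well produce mesoscopic superpositions quickly, but the known fast schemes start from nearly pure states. It is proved here that chaotic driving removes this restriction. For every $a<1$, a pulse sequence of duration $O(\ln N/\kappa N)$ turns a state of $N$ atoms with up to $N^a$ thermal atoms into a superposition of two branches, one in each well. The mixed-state quantum Fisher information is asymptotically maximal, and an echo gives $N$-atom fringes of full visibility. The sequence tolerates Poissonian particle numbers and any static tilt, and the interaction $\kappa$ need only be known within a factor smaller than three. The exponent $a$ cannot be raised to one, and the duration is optimal up to a constant factor.

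## I. Introduction

Shaking a double well can make the mean-field dynamics of a condensate chaotic, which speeds up the formation of mesoscopic superpositions [1]. Gertjerenken, Arlinghaus, Teichmann and Weiss [2] simulated about 110 atoms and reached 64% of the maximal quantum Fisher information. Their states survive small parameter changes and the thermal occupation of a few levels. They also observed that at higher temperatures the number variance ceases to measure the Fisher information.

The usual benchmark is collapse and revival. It splits any localized cloud on the equator of the Bloch sphere, but needs the time

$$t_0=\frac{\pi}{4\kappa},\tag{1}$$

where $2\hbar\kappa$ is the interaction energy of a pair. Unstable fixed points give imperfect superpositions already at times of order $\ln N/\kappa N$ [3,4]. Yin [5] obtained numerically accurate Greenberger-Horne-Zeilinger states with one more logarithm. Shou *et al.* [6] proved fidelity $1-o(1)$ in the optimal logarithmic time, using separately addressed registers. These schemes start from a pure product state with known couplings. Superpositions of hot states have been obtained by measurement [7] or with an auxiliary qubit [8]. Random unitaries are also known to give Heisenberg scaling from mixed bosonic states [9].

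This paper shows that maximal Fisher information, logarithmic time and high temperature can be had together in an isolated double well. The closest earlier idea is the butterfly metrology of Kobrin *et al.* [10]. There, a perturbed echo superposes a polarized and a scrambled state, cancels static errors, and reaches a quarter of the maximal Fisher information. Bringewatt *et al.* [11] use random twisting circuits in a related echo. Here the scrambling is stopped shortly before it is complete. The scattered branch then forms a small halo around the thermal cloud, and a hyperbolic fixed point can send cloud and halo to opposite wells.

Section II specifies the model, and Sec. III states the main result in terms of three signatures. Section IV derives the superposition. Section V treats shot-to-shot fluctuations and the limits set by temperature.

## II. A hot condensate in a pulsed double well

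In terms of the collective spin $\mathbf J$ of length $N/2$, the two-mode Hamiltonian of Ref. [2] with general driving is

$$H(t)/\hbar=-\Omega(t)J_x+2\kappa J_z^2-2[\mu_0+\mu(t)]J_z .\tag{2}$$

We write $Z=2J_z/N$ for the imbalance and $\hat n=N/2-J_z$ for the population of well 2. The interaction $\kappa>0$ and the tilt $\mu_0$ are constant during a shot. As in Refs. [5,6], the one-body controls may be arbitrarily strong. Every rotation is therefore available as an instantaneous pulse, and only the interaction limits the speed.

Waiting for a time $t$ with $\Omega=\mu=0$, with $\pi$ pulses about $x$ in the middle and at the end, cancels $\mu_0$ exactly. It leaves the twist

$$T_\tau=e^{-i\tau J_z^2/N},\qquad \tau=2\kappa Nt .\tag{3}$$

Pulses turn this into a twist about any axis. With $\mathbf u,\mathbf v=(1,\pm1,0)/\sqrt2$,

$$-J_z^2=J_x^2+J_y^2-\mathbf J^2,\qquad J_u^2-J_v^2=2J_u^2+J_z^2-\mathbf J^2 .\tag{4}$$

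By the Lie-Trotter formula, $T_\tau^\dagger$ costs twice the time of $T_\tau$, and countertwisting [12] with $J_u^2-J_v^2$ costs three times that time (cf. [13]). Neither construction requires knowledge of $\kappa$. We take enough Trotter steps that the total error vanishes in operator norm as $N\to\infty$, uniformly in the parameter range below. This error affects none of the limits and is omitted.

After a first pulse has turned the condensate into well 1, the initial state may be any density matrix with

$$\operatorname{Tr}\rho\,\hat n\le N^a,\qquad 0\le a<1 .\tag{5}$$

Section V verifies this for thermal states.

## III. Signatures of superpositions in mixed states

For $\rho=\sum_ip_i|i\rangle\langle i|$, the quantum Fisher information of an observable $B$ is

$$F_Q(\rho,B)=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}\,|\langle i|B|j\rangle|^2 .\tag{6}$$

One has $F_Q(\rho,J_z)\le N^2\langle Z^2\rangle\le N^2$, and the entanglement flag of Ref. [2] corresponds to $F_Q/N$. Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Hilbert-Schmidt product and norm. For every Hermitian $D$,

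$$\frac{|\operatorname{Tr}\rho[D,B]|^2}{\operatorname{Tr}\rho D^2}\le F_Q(\rho,B)\le4\,\|[B,\sqrt\rho]\|^2 .\tag{7}$$

The left side is the standard error-propagation bound [14]. The right side follows from $(\sqrt p+\sqrt q)^2\le2(p+q)$.

A bimodal imbalance alone could come from a statistical mixture. We therefore also require maximal $F_Q$ and an interference fringe, read out by time reversal [15].

**Theorem 1.** *Fix $0\le a<1$ and $1\le\varrho<3$. For nominal values $\bar N,\bar\kappa$ there is a random pulse sequence of duration at most $C\ln\bar N/(\bar\kappa\bar N)$, with $C=C(a,\varrho)$, that has the following properties. Let $W$ be the unitary it produces in a shot with*

$$|N-\bar N|\le\bar N^{2/3},\qquad \bar\kappa\le\kappa\le\varrho\bar\kappa,\qquad \mu_0\text{ arbitrary},$$

*and let $\rho$ obey (5). Then, as $\bar N\to\infty$:*

1. *In the state $W\rho W^\dagger$, $\langle Z\rangle\to0$ and $\langle Z^2\rangle\to1$.*
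2. *$F_Q(W\rho W^\dagger,J_z)/N^2\to1$.*
3. *If a phase $e^{-i\phi J_z}$ with bounded $N\phi$ is applied, a readout sequence of comparable duration gives $\langle Z\rangle-\cos(N\phi)\to0$.*

*The limits hold in mean over the sequence, uniformly in $N,\kappa,\mu_0$ and $\rho$. The distribution of the sequence depends only on $a,\varrho,\bar N,\bar\kappa$. For $\varrho=1$ and large $\bar N$ one can take $C=7(1+a)$.*

## IV. Emergence of the superposition

### A. The sequence

Let $R_0,\dots,R_\ell$ be independent Haar-random rotations and let $\psi$ be an independent uniform angle. Define

$$\begin{aligned}
U&=R_0T_\tau R_1\cdots T_\tau R_\ell, & V&=U^\dagger e^{-2i\theta J_z/\bar N}U,\\
Y&=e^{-i\sigma(J_u^2-J_v^2)/N}e^{-i\psi J_z}, & W&=YV,
\end{aligned}\tag{8}$$

where $\theta\in(0,\pi)$ solves $\sin\theta/\theta=1/\sqrt2$. The readout is $W^\dagger$ followed by $Y$.

The mean-field limit of $U$ is a random twist map of the sphere. Its Lyapunov exponent, known from Ref. [16] and recovered below, is

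$$\lambda(\tau)=\frac12\int_0^1\ln\Big[1+\frac{\tau^2}{4}(1-z^2)^2\Big]dz .\tag{9}$$

In this section we assume that $\tau$ has a positive limit, that

$$\ell\lambda(\tau)/\ln N\to1-b,\qquad \sigma/\ln N\to g,\tag{10}$$

and that

$$b<g<\min\{3b,\,(1-a)/2\}.\tag{11}$$

Section V shows how to arrange this. Below, $\epsilon>0$ is fixed and small compared with the margins in (11), and $C$ denotes constants independent of $N$.

Split the echo as

$$V=c+A,\qquad c=\frac{\operatorname{Tr}V}{N+1}\to\frac{\sin\theta}{\theta}=\frac1{\sqrt2},$$

where $c$ is real and deterministic. The term $c$ leaves the cloud, of angular radius $N^{-(1-a)/2}$, unchanged. We show that $A$ scatters it to the distance $N^{-b}$. Since $1-b>1/2$, this happens after wave packets have spread over the whole sphere, so we follow operators instead of states.

### B. Chaotic growth of the multipole rank

Define the superoperators $K_\alpha B=[J_\alpha,B]$, $S_\alpha B=\{J_\alpha,B\}$ and $L=\sum_\alpha K_\alpha^2$. The orthonormal tensor operators $|k,m)$, with rank $0\le k\le N$, have $L=k(k+1)$ and $K_z=m$. A twist acts as

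$$\mathcal TB=T_\tau^\dagger BT_\tau=e^{i\tau G}B,\qquad G=K_zS_z/N .$$

The only nonzero elements of $S_z$ are [17]

$$(k,m|S_z|k-1,m)=\sqrt{\frac{(k^2-m^2)\,[(N+1)^2-k^2]}{4k^2-1}}\tag{12}$$

and their transposes.

We first need an operator form of the growth bound of Yin and Lucas [17]. Since $|m|\sqrt{k^2-m^2}\le k^2/2$, the elements of $[G,L]$ between ranks $k$ and $k-1$ have modulus at most

$$\Big(1+\frac1N\Big)\frac{k^3}{\sqrt{4k^2-1}}\le\Big(1+\frac1N\Big)\Big(\frac{k^2}2+\frac18\Big).$$

Adding the two elements in each row gives

$$\pm i[G,L]\le(1+1/N)(L+1).\tag{13}$$

**Lemma 1.** *The expected fraction of $\|A\|^2$ carried by ranks outside $[k_-,k_+]$, where $k_\pm=N^{1-b\pm\epsilon}$, tends to zero.*

*Proof.* By Schur's lemma, averaging over a rotation removes the coherences between ranks and makes $m$ uniform. The expected rank weights thus evolve by a Markov chain with transition probabilities

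$$p(k\to k')=\frac1{2k+1}\sum_m|(k',m|\mathcal T|k,m)|^2 .$$

The chain starts from the traceless part of a rotation by an angle $O(1/N)$. Its commutators with $J_\alpha$ are bounded in operator norm, so the initial mean of $k(k+1)$ is bounded. Rank zero never occurs, because the trace is conserved.

Put $x_k=\frac12\ln(k^2+k+1)$ and $\Delta=x_{k'}-x_k$. Integrating (13) gives

$$e^{-2\tau}(L+1)\le\mathcal T^\dagger(L+1)\mathcal T\le e^{2\tau}(L+1).$$

Inversion reverses operator inequalities, so for every $k$

$$\mathbb E\,e^{\pm2\Delta}\le e^{2\tau}.\tag{14}$$

*The drift.* We claim that $\mathbb E\Delta\to\lambda(\tau)$ whenever $k\to\infty$ and $k/N\to0$. Let $XB=J_+BJ_-$. Then

$$X+X^\dagger=\tfrac12[N(N+2)-S_z^2+K_z^2]-L,\qquad [S_z,X]=2X,\qquad [K_z,X]=0 .$$

With $\nu=2K_z/N$ it follows that $\mathcal T^\dagger X\mathcal T=e^{-i\tau\nu}X$, and hence exactly

$$\mathcal T^\dagger L\mathcal T=L+(1-\cos\tau\nu)(X+X^\dagger)-\tfrac i2\sin(\tau\nu)\,[S_z,L].\tag{15}$$

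At fixed $m$ this matrix is pentadiagonal in the rank. Divide it by $k^2$. Its entries within a bounded distance of row $k$ are then bounded uniformly in $m$.

If $m/k\to\xi\in(-1,1)$, Eq. (12) shows that these entries converge to those of a Toeplitz matrix. Its symbol is

$$\Xi=1+2\tau\xi\zeta+\tau^2\xi^2(1-z^2),\qquad (z,\zeta)=\sqrt{1-\xi^2}\,(\cos p,\sin p).$$

Averaging over $m$, all moments of $k'(k'+1)/k^2$ converge to those of $\Xi$, with $(\xi,z,\zeta)$ uniform on the sphere. Since $\Xi$ is bounded, this is convergence in distribution.

Write $(\xi,\zeta)=\sqrt{1-z^2}(\cos\beta,\sin\beta)$ and $q=\tau(1-z^2)$. Then

$$\Xi=1+\tfrac12q^2+q\sin2\beta+\tfrac12q^2\cos2\beta>0,$$

and the average of $\ln\Xi$ over $\beta$ is $\ln(1+q^2/4)$. Equation (14) supplies uniform integrability, so $\mathbb E\Delta\to\frac12\mathbb E\ln\Xi=\lambda(\tau)$.

Consequently, for each $0<\delta<\lambda/2$ there is a $k_*$ such that $|\mathbb E\Delta-\lambda|\le\delta$ for $k_*<k<N/k_*$ and large $N$. Stop the chain when it reaches $k\ge N/k_*$.

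*Low ranks.* In the range $k_*<k<N/k_*$, Eq. (14) gives

$$\mathbb Ee^{-\gamma\Delta}\le1-\gamma\lambda/2+C\gamma^2\le1$$

for a small fixed $\gamma>0$. Thus $e^{-\gamma x_k}$ is a supermartingale there. From any $k>k_*$, the probability of returning to $k\le k_*$ is at most $e^{-\gamma(x_{k_*+1}-x_{k_*})}<1$.

For $1\le k\le k_*$, consider the sector $m=1$. There $G$ has operator norm at most one. By (12) it converges strongly to multiplication by $\cos\vartheta$ on the spherical harmonics $Y_{k1}$. The function $e^{i\tau\cos\vartheta}Y_{k1}$ is not a finite sum of harmonics, so the chain jumps above $k_*$ with probability bounded away from zero. The expected number of visits to $k\le k_*$ is therefore bounded.

*The law of large numbers.* After the drifts are subtracted, $x_k$ is a martingale whose increments have bounded variance. By Doob's inequality its maximal excursion in $\ell$ steps is $O(\sqrt\ell)$ in probability. With probability tending to one, $x_k$ at step $i$ thus stays within $\delta\ell+o(\ell)$ of $i\lambda$, for all $i\le\ell$ up to the stopping time. By (10), for small $\delta$ the stopping level is not reached and the final rank lies in $[k_-,k_+]$. ∎

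### C. Cloud and halo

Let $\Psi=\sqrt\rho$, so that $\|\Psi\|=1$. Write $\Phi\approx\Phi'$ if $\mathbb E\|\Phi-\Phi'\|^2\to0$. Let $P_0$ and $P_\pm$ project onto $\hat n\le n_0$ and $\hat n\le n_\pm$, where

$$n_0=N^{a+\epsilon},\qquad n_\pm=N^{1-2b\pm3\epsilon}.$$

By (11), $n_0\le n_-$. By (5), $\Psi_0=P_0\Psi\approx\Psi$.

**Lemma 2.** *$A\Psi\approx(P_+-P_-)A\Psi$, and the same holds for $A^\dagger$.*

*Proof.* If a random operator $B$ has a rotation-invariant distribution, Schur's lemma gives, for fixed $\Phi$,

$$\mathbb E\|B\Phi\|^2=\|\Phi\|^2\,\frac{\mathbb E\|B\|^2}{N+1}.\tag{16}$$

The factor $R_\ell$ makes the distribution of $A$ invariant, and $\|A\|^2\le N+1$. Let $B$ be the part of $A$ with ranks in $[k_-,k_+]$. Lemma 1 and (16) give $A\Psi\approx B\Psi_0$.

*Inner edge.* The ladder operators have elements at most $\sqrt{N(n+1)}$ near level $n$. Hence $L$ maps operators supported on $\hat n\le n$ to operators supported on $\hat n\le n+1$, with norm at most $CN(n+1)$. For $D=P_-DP_-$ with $\|D\|=1$ and a fixed integer $p$,

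$$|\langle D,B\rangle|=|\langle L^pD,L^{-p}B\rangle|\le\Big[\frac{CN(n_-+p)}{k_-^2}\Big]^p\|B\|=O(N^{1/2-p\epsilon}).$$

Taking $p>1/(2\epsilon)$ gives $\|P_-BP_-\|\to0$, so $P_-B\Psi_0\approx0$.

*Outer edge.* An operator of rank $k$ changes $\hat n$ by at most $k$. Thus $B\Psi_0$ is supported on $\hat n\le n_0+k_+\le N/2$. On this range,

$$J_-J_+=\hat n(N-\hat n+1)\ge N\hat n/2 .$$

Now use $J_+B=BJ_++[J_+,B]$. Equation (16) gives $\mathbb E\|BJ_+\Psi_0\|^2\le Nn_0$. Schur's lemma applied to $\sum_\alpha(K_\alpha B)^\dagger K_\alpha B$ gives $\mathbb E\|[J_+,B]\Psi_0\|^2\le2k_+(k_++1)$. Therefore

$$\mathbb E\langle B\Psi_0,\hat nB\Psi_0\rangle=O(N^{1-2b+2\epsilon}),$$

and Markov's inequality yields $(1-P_+)B\Psi_0\approx0$.

The operator $A^\dagger$ has the same rank weights and an invariant distribution, so the argument applies to it as well. ∎

### D. Separation by a hyperbolic fixed point

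**Lemma 3.** *One has*

$$ZY\Psi\approx Y\Psi,\qquad ZYA\Psi\approx-YA\Psi,\qquad ZYA^\dagger\Psi\approx-YA^\dagger\Psi .\tag{17}$$

*Proof.* For $\Phi$ of bounded norm, let $Q(\mathbf e)=(N+1)\langle\mathbf e|\Phi\Phi^\dagger|\mathbf e\rangle/4\pi$ be the Husimi density. Here $|\mathbf e\rangle$ is the atomic coherent state at $\mathbf e=(x,y,z)$. For the number state $\hat n=n$, the variable $(1-z)/2$ has the distribution $\mathrm{Beta}(n+1,N-n+1)$. In particular,

$$\int zQ=\frac{N}{N+2}\langle\Phi,Z\Phi\rangle .$$

Since $(1\mp Z)^2\le2(1\mp Z)$, it suffices to show that the evolved density concentrates at the appropriate pole.

*Reduction to the classical flow.* On Husimi densities, $-iK_\alpha$ acts as an infinitesimal rotation. The superoperator $S_\alpha$ acts as $Ne_\alpha+\nabla_\alpha$, with $\nabla$ the tangential gradient. For one atom this is immediate, and the product rule extends it to $N$ atoms.

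Countertwisting therefore transports $Q$ along the flow $f_\sigma$ of

$$\dot x=xz,\qquad\dot y=-yz,\qquad\dot z=y^2-x^2,\tag{18}$$

up to $1/N$ times a fixed second-order differential operator with smooth coefficients.

Equation (18) reads $\dot{\mathbf e}=\mathsf M\mathbf e\times\mathbf e$ with $\mathsf M\mathbf e=(y,x,0)$. A tangent vector $\mathbf w$ obeys

$$\tfrac12\tfrac{d}{d\sigma}|\mathbf w|^2=\mathsf M\mathbf w\cdot(\mathbf e\times\mathbf w)\le|\mathbf w|^2 .$$

First derivatives of $f_\sigma$ are thus at most $e^\sigma$. The second variational equation then bounds second derivatives by $Ce^{2\sigma}$. Duhamel's formula and integration by parts give

$$\Big|\int zQ_\sigma-\int(z\circ f_\sigma)\,Q_0\Big|\le Ce^{2\sigma}/N\to0,$$

because $g<1/2$. It remains to follow classical trajectories. Let $r=\sqrt{x^2+y^2}$.

*The cloud.* By (5), all but a vanishing weight starts at $z>0$ with $r\le N^{-(1-a)/2+\epsilon}$. Since $\dot r\le r$ and $g<(1-a)/2$, it stays near the north pole.

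*The halo.* By Lemma 2 and the beta law, all but a vanishing weight starts at $z>0$ with

$$N^{-b-2\epsilon}\le r_0\le N^{-b+2\epsilon}.$$

The angle $\psi$ makes the azimuth uniform. Apart from a further vanishing weight, the conserved quantity $\eta=2|xy|$ therefore equals $N^{-2b+O(\epsilon)}$.

From (18), $\dot z^2=(1-z^2)^2-\eta^2$. Hence

$$z(\sigma)=\sqrt{1-\eta}\;\operatorname{sn}\!\big(\sqrt{1+\eta}\,(\sigma_1-\sigma)\big),$$

with squared modulus $(1-\eta)/(1+\eta)$. Here $\sigma_1$ is the time of the first crossing of the equator. Successive crossings are separated by $\Theta=\ln(8/\eta)+o(1)$.

Because $|\dot z|\le1-z^2$, the starting point is at least a time $\ln(1/r_0)$ away from both neighbouring crossings. Thus

$$\ln(1/r_0)\le\sigma_1\le\Theta-\ln(1/r_0),$$

which gives

$$\sigma_1=[b+O(\epsilon)]\ln N,\qquad\sigma_1+\Theta=[3b+O(\epsilon)]\ln N .$$

On its first quarter period $\operatorname{sn}\ge\tanh$. Between these two crossings, therefore,

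$$z(\sigma)\le-\sqrt{1-\eta}\,\tanh\min\{\sigma-\sigma_1,\ \sigma_1+\Theta-\sigma\}.$$

Since $b<g<3b$, the right side tends to $-1$. ∎

### E. The three signatures

Lemma 2 gives $\langle\Psi,A\Psi\rangle\to0$ in mean, and unitarity of $V$ then gives $\|A\Psi\|^2\to1/2$. By (17), the two terms of

$$W\Psi=cY\Psi+YA\Psi$$

lie at opposite poles with equal weights. This proves signature 1.

Let $\tilde Z=W^\dagger ZW$. Using (17) and $2c^2\to1$,

$$\tilde Z\Psi\approx V^\dagger(2c-V)\Psi=(2c^2-1)\Psi+2cA^\dagger\Psi\approx\sqrt2A^\dagger\Psi=:\Psi'.\tag{19}$$

Signature 1 implies $\tilde Z^2\Psi\approx\Psi$, so $\|\Psi'\|\to1$. Lemma 2 gives $P_0\Psi'\approx0$.

Choose $D=i[P_0,\tilde Z]$. Then $D\Psi\approx-i\Psi'$, so that

$$\operatorname{Tr}\rho D^2\to1,\qquad|\operatorname{Tr}\rho[D,\tilde Z]|\to2 .$$

By (7), $F_Q(W\rho W^\dagger,J_z)=\frac{N^2}4F_Q(\rho,\tilde Z)\ge(1-o(1))N^2$. This proves signature 2.

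For bounded $\alpha$ and $|z|\le1$, one has $|e^{-i\alpha z}-\cos\alpha+iz\sin\alpha|\le C(1-z^2)$. Hence

$$W^\dagger e^{-i\phi J_z}W\Psi\approx\cos(N\phi/2)\,\Psi-i\sin(N\phi/2)\,\Psi'.\tag{20}$$

By (17), the final step $Y$ sends $\Psi$ to $Z=1$ and $\Psi'$ to $Z=-1$. The resulting imbalance is $\cos(N\phi)+o(1)$, which proves signature 3.

The readout only has to determine which well holds the atoms. An incoherent mixture of the two branches would give a signal that is asymptotically independent of $\phi$.

## V. Robustness and the limits set by temperature

### A. Interaction, particle number and tilt

The waiting times are set to give $\bar\tau$ and $\bar\sigma$ at the nominal parameters. An actual shot has

$$\tau=s\bar\tau,\qquad\sigma=s\bar\sigma,\qquad s=\frac{\kappa N}{\bar\kappa\bar N},$$

and the tilt has already dropped out in (3). By compactness, uniformity follows once we treat every sequence of shots along which $s$ converges to a point of $[1,\varrho]$.

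Since $\varrho<3$, we can choose $0<b_0<g_0$ with $\varrho g_0<\min\{3b_0,(1-a)/2\}$. Set

$$\ell=\Big\lfloor\frac{(1-b_0)\ln\bar N}{\lambda(\bar\tau)}\Big\rfloor,\qquad\bar\sigma=g_0\ln\bar N .$$

Equation (9) gives $0\le\tau\lambda'(\tau)\le1$ and $\lambda(\tau)\ge\ln(2\tau)-2$. The exponents in (10) therefore satisfy

$$b_0-\frac{\ln\varrho}{\lambda(\bar\tau)}\le b\le b_0,\qquad g_0\le g\le\varrho g_0 .$$

For a sufficiently large constant $\bar\tau$, condition (11) holds for all $s\in[1,\varrho]$. By (4), the duration of $W$ is

$$\frac{3(\ell\bar\tau+\bar\sigma)}{2\bar\kappa\bar N}\le\frac32\Big[(1-b_0)\frac{\bar\tau}{\lambda(\bar\tau)}+g_0\Big]\frac{\ln\bar N}{\bar\kappa\bar N}.\tag{21}$$

For $\varrho=1$ any $\bar\tau>0$ is allowed, and $b_0,g_0$ may approach $(1-a)/2$. The integral (9) equals

$$\lambda(\tau)=2\operatorname{Re}\,[w\operatorname{artanh}(1/w)]-2,\qquad w^2=1-2i/\tau,$$

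which gives $\lambda(5)\simeq0.646>5/8$. With $\bar\tau=5$, the prefactor in (21) can be made smaller than

$$\tfrac34[8(1+a)+(1-a)]<7(1+a).$$

This completes the proof of Theorem 1. ∎

Now consider any distribution of shots that meets the hypotheses with probability tending to one. Poissonian particle numbers qualify. By Fubini's theorem and Markov's inequality, all but a vanishing fraction of the sequences have vanishing shot-averaged error. A single sequence can thus be drawn once and reused, and the averaged fringe is $\cos(\bar N\phi)+o(1)$ even when $\kappa$ fluctuates.

At fixed $\kappa$, the shot-averaged state itself has $F_Q=(1-o(1))\bar N^2$. Indeed, $F_Q$ is additive over particle-number sectors, and within a sector $W$ depends neither on the tilt nor on the initial state.

### B. Temperature

Consider the Gibbs state of the undriven Hamiltonian $H_0$, with constant $\Omega>0$ and $N\ge2$. We measure temperature by

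$$M=\frac{k_BT}{\hbar\omega_0},\qquad\omega_0=\sqrt{\Omega^2+4\mu_0^2}+2\kappa N .$$

For preparation in the symmetric well, $H_0/\hbar=\Omega\hat n_x+2\kappa J_z^2$ up to a constant, where $\hat n_x=N/2-J_x$. The free energy is at most the energy $\hbar\kappa N/2$ of the coherent state along $x$. For every $y>0$, the entropy in units of $k_B$ is at most $y\langle\hat n_x\rangle+\ln(1+1/y)$. Taking $y=\hbar\Omega/2k_BT$ gives

$$\langle\hat n_x\rangle\le\frac{\kappa N}{\Omega}+\frac{2k_BT}{\hbar\Omega}\ln\Big(1+\frac{2k_BT}{\hbar\Omega}\Big).$$

At bounded $\kappa N/\Omega$, every temperature $M\le N^a$ thus satisfies (5) after a $\pi/2$ pulse, with any exponent larger than $a$.

The exponent cannot reach one. The spectrum of $H_0$ has width at most $\hbar N\omega_0$, so all eigenvalues of the Gibbs state are at most $e^{N/M}/(N+1)$. If $M/N$ is bounded below, no unitary can concentrate this state near the poles. Then $F_Q/N^2\le\langle Z^2\rangle$ stays bounded away from one.

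Temperature also sets a speed limit, which complements the bounds for product states [5,18].

**Theorem 2.** *Starting from the Gibbs state, any driving in (2) gives*

$$F_Q(\rho(t),J_z)\le\Big(4+\frac NM\Big)e^{2\kappa(N+1)t}.\tag{22}$$

*Proof.* Since $\tanh x\le x$ for $x\ge0$, one has $(\sqrt p-\sqrt q)^2\le\frac14(p-q)\ln(p/q)$. Applied in the eigenbasis of $H_0$, this gives

$$\langle\sqrt\rho,L\sqrt\rho\rangle\le\frac1{4k_BT}\sum_\alpha\operatorname{Tr}\rho\,[J_\alpha,[H_0,J_\alpha]]=-\frac{\operatorname{Tr}\rho\,(LH_0)}{4k_BT}.$$

The rank-one part of $H_0$ has operator norm $\frac12\hbar N\sqrt{\Omega^2+4\mu_0^2}$. The rank-two part has operator norm at most $\hbar\kappa N^2/3$. The superoperator $L$ multiplies these parts by 2 and 6, so the right side is at most $N/4M$.

Rotations commute with $L$. By (13), $\langle\sqrt\rho,(L+1)\sqrt\rho\rangle$ therefore grows at a rate of at most $2\kappa(N+1)$. The upper bound in (7) now gives (22). ∎

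For $M=N^a$, any Fisher information of order $N^2$ requires

$$t\ge\Big[\frac{1+a}2-o(1)\Big]\frac{\ln N}{\kappa N}.$$

For known interaction, Theorem 1 is within a factor 14 of this limit at every $a<1$.

Equation (22) also quantifies the difference between variance and Fisher information noticed in Ref. [2]. A cloud of radius $\sqrt{M/N}$, stretched at the maximal mean-field rate $\kappa N$, becomes macroscopic at $t=\ln(N/M)/2\kappa N$. At that time $F_Q=O(N^2/M^2)$ for $1\le M\le N$. Stretching a hot cloud once across the sphere therefore produces a large variance but only a vanishing fraction of the maximal Fisher information.

## Conclusion

A chaotic echo followed by a passage through a hyperbolic fixed point splits a hot condensate coherently between two wells. The Fisher information and the fringe visibility approach their maximal values for up to $N^a$ thermal atoms, for every $a<1$. The duration has the optimal order and is shorter than the collapse-and-revival time (1) by a factor of order $N/\ln N$. The fringe remains reproducible under variations of the interaction that do not shrink with $N$.

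The results are asymptotic and assume the lossless two-mode model. They use fast, exact pulses, which are a stronger resource than the sinusoidal shaking of Ref. [2], and $C(a,\varrho)$ can be very large when $\varrho>1$. The two branches have different internal states, so no NOON-state fidelity is claimed. When $\kappa$ fluctuates, maximal Fisher information is established shot by shot, and the ensemble statement concerns the fringe. The optimal prefactor, and the temperatures between $N^a$ and $o(N)$, remain open.

## References

[1] C. Weiss and N. Teichmann, Phys. Rev. Lett. **100**, 140408 (2008).

[2] B. Gertjerenken, S. Arlinghaus, N. Teichmann, and C. Weiss, arXiv:1008.0314.

[3] A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A **67**, 013607 (2003).

[4] X. Zhang, Z. Hu, and Y.-C. Liu, arXiv:2311.04560.

[5] C. Yin, arXiv:2406.10336.

[6] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.

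[7] M. Tatsuta and A. Shimizu, arXiv:1703.05034.

[8] I. Yang *et al.*, *Hot Schrödinger cat states*, Sci. Adv. **11** (2025).

[9] M. Oszmaniec *et al.*, Phys. Rev. X **6**, 041044 (2016).

[10] B. Kobrin *et al.*, arXiv:2411.12794.

[11] J. Bringewatt *et al.*, arXiv:2602.23332.

[12] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[13] Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. **107**, 013601 (2011).

[14] L. Pezzè and A. Smerzi, Phys. Rev. Lett. **102**, 100401 (2009).

[15] E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016).

[16] F. Ledrappier, M. Shub, C. Simó, and A. Wilkinson, J. Stat. Phys. **113**, 85 (2003).

[17] C. Yin and A. Lucas, arXiv:2010.06592.

[18] Y. Chu, X. Li, and J. Cai, Phys. Rev. Lett. **130**, 170801 (2023).
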